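\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremb}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\ov{\overline}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\gd{\mathfrak{d}}
\def\gC{\mathfrak{C}}
\def\gH{\mathfrak{H}}
\def\crC{\mathscr{C}}
\def\crH{\mathscr{H}}
\def\crN{\mathscr{N}}
\def\cB{\mathcal{B}}
\def\cU{\mathcal{U}}
\def\bN{\mathbf{N}}
\def\tN{\widetilde{N}}
\def\hC{\widehat{C}}
\def\hg{\widehat{\gamma}}
\def\tc{\mathtt{c}}
\def\tv{\mathtt{v}}
\def\rc{\mathring{\tc}}
\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}
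\def\sd{\mathrm{sd}}
\def\menos{\smallsetminus}

\title[Duality between the two intersection cohomologies]
{A short proof of the duality between\\ the two intersection cohomologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saralegi-Aranguren and Tanr\'e showed that, on an oriented stratified pseudomanifold and over a
principal ideal domain, the blown-up intersection cochains and the linear dual of the intersection
chains are Verdier duals of one another. Their proof combines two Poincar\'e duality theorems,
a finiteness theorem and a local-to-global induction.

We show that the last two ingredients are unnecessary. The theorem follows from Poincar\'e duality
by a short global argument, because the cap product with a finite chain has finite rank.
We also prove the two Poincar\'e dualities, both at once, from the cone formulas.
\end{abstract}

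\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

\begin{quote}
Coefficients lie in a principal ideal domain $R$. A perversity may take any integer value on each
singular stratum, and strata of codimension one are allowed. The definitions are collected in
Section~\ref{sec:back}.
\end{quote}

On a closed oriented manifold, the cap product with the fundamental class identifies cohomology
with homology, and universal coefficients turn this into non-singular pairings.
Goresky and MacPherson \cite{GM} recovered the rational pairings for pseudomanifolds by means of
intersection homology. Over the integers the pairings may be singular, as Goresky and Siegel
found in \cite{GS}.

Two cochain complexes then share the role of the singular cochains. The linear dual
$\gC^*_{\ov p}$ of the intersection chains has universal coefficients. It satisfies a cap product
duality over a field (Friedman and McClure \cite{FM}) or under a condition on the torsion of the
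links \cite{Friedman}. The blown-up complex $\tN^*_{\ov p}$ of Chataur, Saralegi-Aranguren and
Tanr\'e \cite{CST4} satisfies such a duality over any ring, with compact supports \cite{CST2}
or without them \cite{ST1}. The main theorem of \cite{ST} relates the two complexes through the
Verdier dual $D$.

\begin{theorem}{\rm[Theorem~\ref{thm:duality}]}\label{thm:A}
Let $X$ be an oriented, paracompact and separable stratified pseudomanifold of dimension $n$,
with a perversity $\ov p$. The cap product with any fundamental cycle defines quasi-isomorphisms
$$
\crC_{\ov p}\colon \gC^{\star}_{\ov p}(X;R)\to (D\tN^*_{\ov p,c}(X;R))_{n-\star}
\quad\text{and}\quad
\crN_{\ov p}\colon \tN^{\star}_{\ov p}(X;R)\to (D\gC^*_{\ov p,c}(X;R))_{n-\star}.
$$
\end{theorem}

In \cite{ST}, a Mayer--Vietoris induction reduces the statement to conical charts. On a chart, the
authors use the dualities of \cite{CST2} and \cite{ST1}, together with the finite generation of
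five homology and cohomology theories. The latter rests on the finiteness theorem for compact
pseudomanifolds.

\emph{Section~\ref{sec:verdier} deduces Theorem~\ref{thm:A} from the same two dualities, with no
chart, no induction and no finiteness theorem.} The map $\crC_{\ov p}$ is simply a transpose of the
first duality. The map $\crN_{\ov p}$ is the second one followed by a biduality map, so some
finiteness is needed, and Poincar\'e duality itself supplies it. Only finitely many simplices of a
fundamental cycle meet a given compact set, hence the cap product has finite rank there. It
follows that the transition maps of the tower defining Borel--Moore chains have finite rank up to
homotopy. They therefore kill the defect of biduality.

\emph{Section~\ref{sec:poincare} proves the two dualities,} so that no duality theorem is taken
on trust. We assemble the iterated subdivisions of a fundamental cycle into a single cycle which is
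small for every open cover. The cap product with it commutes strictly with inclusions of open
sets. One induction then gives the first duality, and the second follows by a quotient and a limit.
This is the only local-to-global induction in the paper. It replaces those of \cite{CST2}, of
\cite{ST1}, of the finiteness theorem and of \cite{ST}.

Several ideas are borrowed. The factorization of $\crN_{\ov p}$ through a biduality map comes from
\cite{CST5}, where that map is shown to be a quasi-isomorphism for PL-pseudomanifolds; it is used on
charts in \cite{ST}. That Poincar\'e duality forces finiteness is a classical principle, see
for instance \cite{Browder}. Our induction follows the pattern of \cite{King}, \cite{FM} and
\cite{CST2}. Using all subdivisions at once is familiar from the cosheaf of singular chains
\cite{Bredon}, and it also serves to gain naturality in the recent preprint \cite{Cubical} on
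geometric cochains. As the cap product does not commute with subdivision, we use germs of
sequences in place of the usual direct limit.

\medskip
\paragraph{\bf Notations and conventions}
We omit $R$ from the notation, write $QR$ for its field of fractions, and set $E^\vee=\Hom(E,R)$.
The open cone on $L$ is $\rc L$, its apex is $\tv$, and $\rc_r L$ is the open subcone of radius $r$.
A cochain complex $A^*$ which is the domain of a cap product is regarded as the chain complex
$A^{n-*}$. This regrading introduces signs that depend only on degrees. They have no effect on
being a quasi-isomorphism, and we ignore them.

%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:back}

\begin{quote}
We fix the notation and state the results that are used without proof.
Those of Subsection~\ref{subsec:local} are needed only in Section~\ref{sec:poincare}.
\end{quote}

\subsection{\tt Pseudomanifolds}
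A \emph{stratified pseudomanifold} of dimension $n$ is a Hausdorff space filtered by closed sets,
$\emptyset=X_{-1}\subseteq X_0\subseteq\dots\subseteq X_{n-1}\subsetneq X_n=X$,
in which each point of $X_a\menos X_{a-1}$ lies in a \emph{conical chart}. This is an open set
identified, as a filtered space, with $\R^a\times\rc L$, where $L$ is a compact stratified
pseudomanifold of dimension $n-a-1$ (empty if $a=n$). The chart meets $X_a$ in
$\R^a\times\{\tv\}$. The \emph{strata} are the components of the manifolds $X_a\menos X_{a-1}$,
and those of dimension $n$ are \emph{regular}. An \emph{orientation} of $X$ is an $R$-orientation
of its regular strata. A \emph{perversity} assigns an integer to each stratum, and $0$ to the
regular ones.

From now on, $(X,\ov p)$ is as in Theorem~\ref{thm:A}. It is metrizable
\cite[Proposition 1.11]{CST3}, so its non-empty open subsets satisfy the same hypotheses. Each of them has an
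\emph{exhaustion} by compact sets $K_i\subset\operatorname{int}K_{i+1}$, along which limits over
compact subsets may be computed.

\subsection{\tt Intersection chains}
A \emph{regular simplex} is a singular simplex $\sigma\colon\Delta=\Delta_0*\dots*\Delta_n\to X$,
with the vertices in this order, such that $\sigma^{-1}X_i=\Delta_0*\dots*\Delta_i$ for all $i$ and
$\Delta_n\neq\emptyset$. Its boundary $\gd\sigma$ retains the regular faces only. It is
\emph{$\ov p$-allowable} if
$$\dim\sigma^{-1}X_{\dim S}\leq\dim\Delta-\operatorname{codim}S+\ov p(S)$$
for each stratum $S$ that it meets. The complex $\gC_*^{\ov p}(X)$, with homology
$\gH_*^{\ov p}(X)$, consists of the finite chains $\xi$ such that $\xi$ and $\gd\xi$ are combinations
of $\ov p$-allowable simplices. For $U$ open and $K\subset U$ compact, we abbreviate
$$C(U)=\gC_*^{\ov p}(U),\qquad C(U|K)=C(U)/C(U\menos K),$$
and we write $C^{\ov 0}$ for the same complexes in perversity $\ov 0$. They are all free, since $C(U|K)$
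embeds in the free module on the simplices meeting $K$. By \emph{excision},
$C(U|K)\to C(X|K)$ is a quasi-isomorphism \cite[Corollary 4.5]{CST3}. We set
$$
\gC^*_{\ov p}(X)=C(X)^\vee,\qquad
\gC^*_{\ov p,c}(X)=\varinjlim_K C(X|K)^\vee,\qquad
\gC_*^{\infty,\ov p}(X)=\varprojlim_K C(X|K).
$$
The last one is the complex of locally finite, or Borel--Moore, intersection chains
\cite[Proposition 3.4]{CST5}. A \emph{fundamental cycle} is a cycle
$\gamma_X\in\gC_n^{\infty,\ov 0}(X)$ representing the fundamental class \cite[Section 3.1]{ST1}.
We use only that it exists and that it induces the local orientation at each regular point.

\subsection{\tt Blown-up cochains and cap product}
A \emph{blown-up cochain} $\omega$ assigns to each regular simplex $\sigma$ a cellular cochain
$\omega_\sigma$ on the prism $\tc\Delta_0\times\dots\times\tc\Delta_{n-1}\times\Delta_n$, compatibly
with restriction to regular faces. Here $\tc$ is the closed cone. It is \emph{$\ov p$-allowable} if,
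whenever $\sigma$ meets a singular stratum $S$ of dimension $i$, the cochain $\omega_\sigma$
vanishes on the faces $F_0\times\dots\times F_n$ with $F_i\subset\Delta_i$ and
$\sum_{l>i}\dim F_l>\ov p(S)$. The complex $\tN^*_{\ov p}(X)$ consists of the $\omega$ such that
$\omega$ and $d\omega$ are $\ov p$-allowable. A set $K$ is a \emph{support} of $\omega$ if
$\omega_\sigma=0$ whenever $\sigma$ misses $K$. The cochains having a compact support form the
subcomplex $\tN^*_{\ov p,c}(X)$. The cohomologies are $\crH^*_{\ov p}(X)$ and
$\crH^*_{\ov p,c}(X)$.

The \emph{cap product} \cite[Section 6]{CST4} is bilinear and defined simplex by simplex:
$\omega\frown\sigma$ is a combination of faces of $\sigma$, determined by $\omega_\sigma$. For $U$ open,
it maps $\tN^k_{\ov p}(U)\otimes C^{\ov 0}_j(U)$ to $C_{j-k}(U)$, and
\begin{equation}\label{eq:leibniz}
\gd(\omega\frown\xi)=d\omega\frown\xi+(-1)^{|\omega|}\omega\frown\gd\xi .
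\end{equation}
Away from the singular strata, these are the usual singular chains, cochains and cap product.

\subsection{\tt Duals and towers}
The \emph{Verdier dual} of a complex $E$ is $DE=\Hom(E,I^*)$, where $I^*$ is the injective resolution
$QR\to QR/R$ of $R$. Thus $(DA^*)_k=\Hom(A^k,QR)\oplus\Hom(A^{k+1},QR/R)$. We need three standard
facts.
\begin{enumerate}
\item[(A1)] The functor $D$ preserves quasi-isomorphisms. It turns injections into surjections
and direct limits into inverse limits. If $E$ is free, the map $E^\vee\to DE$, $c\mapsto(c,0)$, is a
quasi-isomorphism.
\item[(A2)] A chain map defined on a free, bounded below chain complex lifts, up to homotopy,
through any quasi-isomorphism.
\item[(A3)] If the transition maps of a tower of complexes are surjective and vanish in homology,
its limit is acyclic \cite[Theorem 3.5.8]{Weibel}. In particular, a levelwise quasi-isomorphism
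between towers of surjections induces a quasi-isomorphism of their limits.
\end{enumerate}

\subsection{\tt Local properties}\label{subsec:local}

\emph{Subdivision.} In any perversity, barycentric subdivision gives a chain map $\sd$ and a
homotopy $T$, with $\gd T+T\gd=\sd-\id$, which preserve the intersection chains of each open set.
For any open cover $\cU$ of $X$ and any finite intersection chain $\xi$, the chain $\sd^j\xi$ is, for
large $j$, a sum of intersection chains of members of $\cU$. Hence
$C(U)+C(V)\to C(U\cup V)$ is a quasi-isomorphism. See \cite[Proposition 4.1]{CST3} and its proof for
covers with two members. The general case follows by induction, since $\xi$ has compact support.

\smallskip
\emph{Small cochains.} A \emph{$\cU$-small} cochain is defined like an element of $\tN^*_{\ov p}$,
but only on the simplices contained in a member of the family of open sets $\cU$. Let $\bN$ be the complex
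of sheaves associated with $\tN^*_{\ov p}$. We write $\Gamma(Y)$ and $\Gamma_c(Y)$ for its sections and
its compactly supported sections over $Y\subset X$. For $U$ open, these are the direct limits, over the open
covers $\cU$ of $U$, of the $\cU$-small cochains and of those having a compact support. The
sheaves $\bN^k$ are soft, and the maps
\begin{equation}\label{eq:small}
\tN^*_{\ov p}(U)\to\Gamma(U)\quad\text{and}\quad\tN^*_{\ov p,c}(U)\to\Gamma_c(U)
\end{equation}
are quasi-isomorphisms. See \cite[Sections 2.3 and 2.4]{CST5} and \cite[Section 2.1]{CST2}.

\smallskip
\emph{Cone formulas.} Let $V=\R^a\times\rc L$ be a conical chart with $a<n$. Set $V'=V\menos X_a$,
and let $p$ be the value of $\ov p$ on the stratum containing $\R^a\times\{\tv\}$. Then
\begin{gather}
\gH_j^{\ov p}(V)=0\ \text{ if } j\geq n-a-p-1,\qquad
\gH_j^{\ov p}(V')\xrightarrow{\cong}\gH_j^{\ov p}(V)\ \text{ otherwise},\label{eq:cone1}\\
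\crH^k_{\ov p}(V)=0\ \text{ if } k>p,\qquad
\crH^k_{\ov p,c}(V)=0\ \text{ if } k\leq a+p+1.\label{eq:cone2}
\end{gather}
See \cite[Section 1.3]{CST2} for \eqref{eq:cone1}, and \cite[Theorems D and E]{CST4} and
\cite[Propositions 2.18 and 2.19]{CST2} for \eqref{eq:cone2}.

%%%%%%%%%%%%%%%%%%%%
\section{Verdier duality from Poincar\'e duality}\label{sec:verdier}

\begin{quote}
We prove Theorem~\ref{thm:A}. The key is Lemma~\ref{lem:finite}, which extracts from
the cap product the finiteness needed for biduality.
\end{quote}

\begin{theoremb}[{\cite[Theorem 2.2]{ST}}]\label{thm:duality}
Let $(X,\ov p)$ be an oriented, paracompact and separable perverse stratified pseudomanifold of
dimension $n$, with a fundamental cycle $\gamma_X$. The following maps are quasi-isomorphisms:
\begin{align*}
\crC_{\ov p}&\colon \gC^{\star}_{\ov p}(X)\to (D\tN^*_{\ov p,c}(X))_{n-\star},&
\crC_{\ov p}(c)&=\bigl(\omega\mapsto c(\omega\frown\gamma_X),\,0\bigr),\\
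\crN_{\ov p}&\colon \tN^{\star}_{\ov p}(X)\to (D\gC^*_{\ov p,c}(X))_{n-\star},&
\crN_{\ov p}(\omega)&=\bigl(c\mapsto(-1)^{|\omega||c|}c(\omega\frown\gamma_X),\,0\bigr).
\end{align*}
\end{theoremb}

We start from the two Poincar\'e dualities of \cite[Theorem B]{CST2} and \cite[Theorem 3.1]{ST1}.
They are proved in Section~\ref{sec:poincare}, independently of the rest of this section.

\begin{proposition}\label{prop:PD}
Under the same hypotheses, $\omega\mapsto\omega\frown\gamma_X$ defines quasi-isomorphisms
$$
{\rm (i)}\ \ \tN^{\star}_{\ov p,c}(X)\to\gC^{\ov p}_{n-\star}(X),\qquad\qquad
{\rm (ii)}\ \ \tN^{\star}_{\ov p}(X)\to\gC^{\infty,\ov p}_{n-\star}(X).
$$
\end{proposition}

\begin{lemma}\label{lem:finite}
Let $K\subset U\subset K'$ be subsets of $X$, with $U$ open and $K$, $K'$ compact. The projection
$r\colon C(X|K')\to C(X|K)$ is homotopic to a chain map with values in a finitely generated subcomplex.
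\end{lemma}

\begin{proof}
Let $J$ run over the compact subsets of $U$, and set $P=\varprojlim_J C(X|J)$. Then $r$ factors as
$$C(X|K')\xrightarrow{\ r'\ }P\xrightarrow{\ \pi\ }C(X|K).$$
Choose a fundamental cycle $\gamma_U$ of $U$. By Proposition~\ref{prop:PD}(ii) for $U$, excision and (A3),
the composite
$$q\colon\tN^*_{\ov p}(U)\xrightarrow{-\frown\gamma_U}\varprojlim_J C(U|J)\longrightarrow P$$
is a quasi-isomorphism. By (A2), there is a chain map $u$ with $r'\simeq qu$, and so $r\simeq\pi qu$.
Now $\pi q$ is the cap product with a finite chain $\xi$ representing $\gamma_U$ in
$C^{\ov 0}(U|K)$. Its values are combinations of the finitely many faces of the simplices of $\xi$.
As $R$ is Noetherian, its image is finitely generated.
\end{proof}

For a chain complex $E$, let $\beta_E\colon E\to D(E^\vee)$ be the evaluation map,
$\beta_E(e)=(c\mapsto(-1)^{|e|}c(e),0)$, and let $Z(E)$ be its mapping cone. The functor $Z$ preserves
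homotopies. By (A1), it also preserves surjections, and $Z(F)$ is acyclic if $F$ is free and finitely
generated, since then $F=F^{\vee\vee}$.

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The map $\crC_{\ov p}$ is the composite
$$C(X)^\vee\longrightarrow DC(X)\xrightarrow{D(-\frown\gamma_X)}D\tN^*_{\ov p,c}(X).$$
Both arrows are quasi-isomorphisms, by (A1) and Proposition~\ref{prop:PD}(i).

Next, choose an exhaustion $(K_i)$ of $X$ and set $E_i=C(X|K_i)$. Up to sign, $\crN_{\ov p}$ is the
composite
$$
\tN^*_{\ov p}(X)\xrightarrow{-\frown\gamma_X}\varprojlim E_i
\xrightarrow{\varprojlim\beta_{E_i}}\varprojlim D(E_i^\vee)=D\gC^*_{\ov p,c}(X).
$$
The first arrow is a quasi-isomorphism by Proposition~\ref{prop:PD}(ii). The cone of the second is
the limit of the tower of surjections $(Z(E_i))_i$. By Lemma~\ref{lem:finite}, each map
$Z(E_{i+1})\to Z(E_i)$ factors up to homotopy through $Z(F_i)$, for some finitely generated subcomplex
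$F_i\subset E_i$. As $E_i$ is free, so is $F_i$, and $Z(F_i)$ is acyclic. The transition maps thus vanish in
homology, and the limit is acyclic by (A3).
\end{proof}

\begin{remark}
It matters that we use the transition maps, because $Z(C(X|K))$ need not be acyclic. For
$X=\R$, $R=\Q$ and $K=\{0\}\cup\{1/m\mid m\geq1\}$, the vector space $H_1(X,X\menos K)$ has infinite
dimension. On the other hand, if $X$ is compact, Lemma~\ref{lem:finite} with $K=K'=X$ shows that
$\gH_*^{\ov p}(X)$ is finitely generated.
\end{remark}

%%%%%%%%%%%%%%%%%%%%
\section{Poincar\'e duality with a small fundamental cycle}\label{sec:poincare}

\begin{quote}
We prove Proposition~\ref{prop:PD}. After a homotopy, the cap product becomes natural for open
subsets at the chain level. It can then be tested on conical charts.
\end{quote}

\subsection{\tt Germs of sequences}
For a chain complex $E$, let $\widehat E_k$ be the module of sequences $(x_j,y_j)_{j}$ in
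$E_k\oplus E_{k+1}$, defined for all large integers $j$. Two sequences are identified when they
eventually agree. Set
$$\partial(x_j,y_j)_j=(\partial x_j,\ x_{j+1}-x_j-\partial y_j)_j .$$
The functor $E\mapsto\widehat E$ is exact, and the natural map
$$\iota\colon E\to\widehat E,\qquad\iota(e)=(e,0)_j,$$
is a quasi-isomorphism. Indeed, $\widehat E$ is the shifted cone of the map
$(x_j)\mapsto(x_{j+1}-x_j)$ on germs of sequences in $E$, and this map is onto with kernel $E$.
In homology, the inverse of $\iota$ sends a cycle $(x_j,y_j)_j$ to the class of $x_j$, for large $j$.
We extend the cap product by
$$\omega\frown(x_j,y_j)_j=(\omega\frown x_j,\ (-1)^{|\omega|}\omega\frown y_j)_j,$$
so that \eqref{eq:leibniz} still holds. We write $\hC(U)$ and $\hC(X|K)$ for the complexes
obtained in this way from $C(U)$ and $C(X|K)$.

The operators $\sd$ and $T$ act on each $C^{\ov 0}(X|K)$, hence on $\gC_*^{\infty,\ov 0}(X)$.
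With $\gamma=\gamma_X$, define
\begin{equation}\label{eq:hg}
\hg=(\sd^j\gamma,\ T\sd^j\gamma)_j=\iota(\gamma)+\partial b,
\qquad\text{where}\quad b=\Bigl(\sum_{l=0}^{j-1}T\sd^l\gamma,\ 0\Bigr)_j .
\end{equation}
Thus $\hg$ is a cycle homologous to $\iota(\gamma)$.

\begin{lemma}\label{lem:natural}
For $U$ open and $K$ compact, $\omega\mapsto\omega\frown\hg$ defines chain maps
$$\phi_U\colon\Gamma_c(U)\to\hC(U)\quad\text{and}\quad\psi_K\colon\Gamma(K)\to\hC(X|K).$$
The maps $\phi_U$ commute with inclusions of open sets, and $\psi_K$ is the map induced by
$\phi_X$ on the quotient $\Gamma(K)=\Gamma_c(X)/\Gamma_c(X\menos K)$.
\end{lemma}

\begin{proof}
An element of $\Gamma(K)$ is represented by a $\cU$-small cochain $\omega$, for some family $\cU$
of open sets covering $K$. Let $G$ be the image of $\sum_{W\in\cU}C^{\ov 0}(W)$ in $C^{\ov 0}(X|K)$.
Represent $\gamma$ in $C^{\ov 0}(X|K)$ by a finite chain, and subdivide it with respect to the cover
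$\cU\cup\{X\menos K\}$. We find that $\sd^j\gamma$, and hence $T\sd^j\gamma$, lie in $G$ for large
$j$. So $\hg$ is a cycle of $\widehat G$. The cap product with $\omega$, computed simplex by simplex,
maps $G$ to $C(X|K)$. This defines $\psi_K(\omega)$.

An element of $\Gamma_c(U)$ is represented by a $\cU$-small cochain $\omega$ with a compact support
$K\subset U$, for some open cover $\cU$ of $U$. Now the cap product with $\omega$ kills the
simplices that miss $K$, so it maps $G$ to $C(U)$. This defines $\phi_U(\omega)$.

Refining $\cU$ or enlarging the support does not change the terms of large index. The maps are
therefore well defined, and they are chain maps by \eqref{eq:leibniz}. Extension by zero
only adds simplices on which $\omega$ vanishes, and the two maps are given by the same formula,
whence the compatibilities. The description of $\Gamma(K)$ as a quotient holds because $\bN$ is soft.
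\end{proof}

\subsection{\tt The two dualities}

\begin{lemma}\label{lem:chart}
Let $V=\R^a\times\rc L$ be a conical chart and $V'=V\menos X_a$. If $\phi_{V'}$ is a
quasi-isomorphism, so is $\phi_V$.
\end{lemma}

\begin{proof}
Through \eqref{eq:small} and $\iota$, the map $\phi_V$ induces
$\crH^k_{\ov p,c}(V)\to\gH^{\ov p}_{n-k}(V)$.

If $a=n$, then $V=\R^n$, and both sides are $R$ for $k=n$ and zero otherwise. A generator of the
left side is given by a cocycle $\omega$ of the pair $(\R^n,\R^n\menos\{0\})$ with value $1$ on the local
orientation. For large $j$, the chain $\sd^j\gamma$ represents this orientation. So the $0$-chain
$\omega\frown\sd^j\gamma$ has augmentation $\pm1$ and generates the right side.

Let $a<n$. For $k\leq a+p+1$, both sides vanish by \eqref{eq:cone1} and \eqref{eq:cone2}. For
$k\geq a+p+2$, it suffices to see that $V'\subset V$ induces isomorphisms on both sides. On the
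right, this is \eqref{eq:cone1}. On the left, set $S=\R^a\times\{\tv\}$. Softness gives an exact
sequence
$$0\to\Gamma_c(V')\to\Gamma_c(V)\to\Gamma_c(S)\to0 .$$
By \eqref{eq:cone2}, the cohomology sheaves $\mathcal H^t$ of $\bN|_S$ vanish for $t>p$. Also,
$H^s_c(S;\mathcal H^t)=0$ for $s>a=\dim S$. Hence $\Gamma_c(S)$ has no cohomology above degree
$a+p$, as required.
\end{proof}

\begin{lemma}\label{lem:open}
The map $\phi_U$ is a quasi-isomorphism for every open subset $U$ of $X$.
\end{lemma}

\begin{proof}
Call $U$ \emph{good} if $\phi_U$ is a quasi-isomorphism. The sequence
$$F(U\cap V)\to F(U)\oplus F(V)\to F(U\cup V)$$
has an acyclic total complex for $F=\Gamma_c$, by softness. The same holds for $F=C$, by subdivision,
and hence for $F=\hC$. As $\phi$ is natural, $U\cup V$ is good whenever $U$, $V$ and $U\cap V$ are. Moreover,
the homologies of $\Gamma_c$ and of $\hC\simeq C$ commute with directed unions. Inducting on the
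number of sets and passing to the limit, we get:
\begin{itemize}
\item[$(*)$] if a family of good open sets is closed under pairwise intersections, then every union of
its members is good.
\end{itemize}

We show by descending induction on $a$ that the open subsets of $X\menos X_a$ are good. This is
trivial for $a=n$, and the case $a=-1$ is the lemma. Assume it for some $a\geq0$, and let
$V=\R^a\times\rc L$ be a conical chart. Let $\cB$ consist of the open subsets of $V\menos X_a$ and of the
sets $B\times\rc_rL$, where $B\subset\R^a$ is an open box. This is a basis of $V$, closed under
pairwise intersections. Its members are good by the induction hypothesis and
Lemma~\ref{lem:chart}. By $(*)$, every open subset of $V$ is good. Now apply $(*)$ to the family of
open sets contained in such a chart or in $X\menos X_a$, which is a basis of $X\menos X_{a-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PD}]
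For $\omega\in\tN^*_{\ov p}(X)$, set $h(\omega)=(-1)^{|\omega|}\omega\frown b$. By
\eqref{eq:leibniz} and \eqref{eq:hg},
\begin{equation}\label{eq:homotopy}
\omega\frown\hg-\iota(\omega\frown\gamma)=\partial h(\omega)+h(d\omega).
\end{equation}
This holds in each $\hC(X|K)$, compatibly with the projections. It holds in $\hC(X)$ when $\omega$
has a compact support.

(i) By \eqref{eq:small} and Lemma~\ref{lem:open}, the three arrows
$$\tN^*_{\ov p,c}(X)\longrightarrow\Gamma_c(X)\xrightarrow{\ \phi_X\ }\hC(X)\xleftarrow{\ \iota\ }C(X)$$
are quasi-isomorphisms. By \eqref{eq:homotopy}, the resulting isomorphism in homology is induced by
$-\frown\gamma$.

(ii) Each $\psi_K$ is a quasi-isomorphism, by Lemma~\ref{lem:natural} and the five lemma applied to
$\phi_{X\menos K}$ and $\phi_X$. Take the limit along an exhaustion $(K_i)$ of $X$. All the towers consist of
surjections, so by \eqref{eq:small} and (A3) the three arrows
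$$\tN^*_{\ov p}(X)\longrightarrow\Gamma(X)=\varprojlim\Gamma(K_i)\longrightarrow
\varprojlim\hC(X|K_i)\xleftarrow{\ \iota\ }\varprojlim C(X|K_i)$$
are quasi-isomorphisms. Again \eqref{eq:homotopy} identifies the result with $-\frown\gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\end{document}
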